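\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\begin{document}

\title[A short proof of Schlosser's ${}_8\psi_8$ summation]
{A short self-contained proof of Schlosser's\\
multidimensional ${}_8\psi_8$ summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Schlosser's multidimensional extension of Shukla's very-well-poised
${}_8\psi_8$ summation without assuming any summation theorem. One column
operation in a Vandermonde determinant shows that the series is an explicit
rational multiple of Gustafson's ${}_6\psi_6$ series. A special case of the
same relation is a first-order recurrence that evaluates Gustafson's series.
\end{abstract}

\maketitle

\section{Introduction}

Fix $q\in\mathbb C$ with $0<|q|<1$. Put
$(\alpha)_\infty=\prod_{h\ge0}(1-\alpha q^h)$. For $m\in\mathbb Z$ let
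$(\alpha)_m$ be the rational function $(\alpha)_\infty/(\alpha q^m)_\infty$;
as usual, $1/(\alpha)_m=0$ at its poles. We write
$(\alpha,\beta,\dots)_m=(\alpha)_m(\beta)_m\cdots$, and $a/bc$ means $a/(bc)$.

\begin{theorem}[Schlosser {\cite[Theorem 3.4]{Sch}}]
Let $r\ge1$, and let $a,c,f,g$ and $b_i,e_i,z_i$ $(1\le i\le r)$ be nonzero
complex numbers such that no denominator in \eqref{main} vanishes. Put
$B=b_1\cdots b_r$, $E=e_1\cdots e_r$ and $K=k_1+\dots+k_r$. If
$|a^{r+1}/BEfg|<1$, then
\begin{align}
&\sum_{k\in\mathbb Z^r}\Bigg(
 \prod_{1\le i<j\le r}\frac{z_iq^{k_i}-z_jq^{k_j}}{z_i-z_j}
 \prod_{i=1}^r\frac{1-az_iq^{k_i+K}}{1-az_i}
 \prod_{i,j=1}^r\frac{(e_jz_i/z_j)_{k_i}}{(az_iq/b_jz_j)_{k_i}}\notag\\
&\qquad\times
 \prod_{i=1}^r\frac{(b_iz_i)_K\,(fz_i)_{k_i}}{(az_iq/e_i)_K\,(az_iq/g)_{k_i}}
 \cdot\frac{(g)_K}{(aq/f)_K}\,\frac{1-cq^{K-1}}{1-c/q}
 \prod_{i=1}^r\frac{1-az_iq^{k_i+1}/c}{1-az_iq/c}
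 \cdot\Big(\frac{a^{r+1}}{BEfg}\Big)^{K}\Bigg)\notag\\
&=\Bigg(1-\frac{(1-a^r/Bg)(1-cf/aq)}{(1-c/gq)(1-Ef/a)}
 \prod_{i=1}^r\frac{1-ce_i/az_iq}{1-c/b_iz_iq}\Bigg)
 \frac{1-c/gq}{1-c/q}\prod_{i=1}^r\frac{1-c/b_iz_iq}{1-c/az_iq}\label{main}\\
&\qquad\times
 \frac{(a/Ef,aq/fg,a^rq/Bg)_\infty}{(a^{r+1}/BEfg,aq/f,q/g)_\infty}
 \prod_{i,j=1}^r\frac{(qz_i/z_j,az_iq/b_je_iz_j)_\infty}
 {(az_iq/b_jz_j,z_iq/e_iz_j)_\infty}\notag\\
&\qquad\times
 \prod_{i=1}^r\frac{(az_iq,q/az_i,az_iq/e_ig,aq/b_ifz_i)_\infty}
 {(az_iq/e_i,az_iq/g,q/b_iz_i,q/fz_i)_\infty},\notag
\end{align}
and the series converges absolutely.
\end{theorem}

The case $r=1$ is Shukla's ${}_8\psi_8$ sum \cite{Sh}. The limit $c\to0$ is
Gustafson's multiple ${}_6\psi_6$ sum \cite[Theorem 1.15]{Gu}.

\subsection*{Previous proofs}
I know of two proofs of \eqref{main}. Each starts from another
multidimensional summation theorem.

Schlosser \cite{Sch} first proves the case $b_1=\dots=b_r=a$, applying
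Milne's multiple ${}_6\phi_5$ sum \cite{Mi} to $r+1$ series and using a
partial fraction identity twice. He then applies Ismail's analytic
continuation argument \cite{Is} in each of $r$ parameters.

Rosengren \cite[\S3 and \S4.1]{Ro} gives a shorter derivation, as the first
step of an induction that proves a much more general reduction formula. He
degenerates Gustafson's sum in $r+1$ dimensions to a sum over a half-space,
and subtracts two such sums. The difficulty then lies in Gustafson's theorem,
whose original proof uses residue calculus and theta function identities.
The simplest route to that theorem I know of is to extract a coefficient from
the Milne--Gustafson multiple ${}_1\psi_1$ sum, using Ramanujan's
${}_1\psi_1$ sum. Ito and Forrester \cite[\S3]{IF} prove the multiple sum by
a $q$-difference equation, the asymptotics of a truncated series, and a
connection formula resting on divisibility and uniqueness for theta functions
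of several variables.

\subsection*{What is new}
The identity is Schlosser's; the contribution here is the proof. It uses only
the Vandermonde determinant, the ratio test and dominated convergence. It
assumes no summation formula, not even the $q$-binomial theorem, and needs no
partial fractions, theta functions, analytic continuation or induction on the
dimension.

The point is to prove the relation between Schlosser's series and Gustafson's
\emph{before} evaluating either. This takes one column operation
(Lemma~\ref{key}). At special values of $c$, Schlosser's series is itself a
Gustafson series with one parameter shifted, so the relation becomes a
recurrence, which evaluates both (Lemma~\ref{eval}). Thus Gustafson's theorem
is a by-product. The whole argument, including convergence, is in
Section~\ref{proof}. Section~\ref{dict} is a change of notation.

The ingredients have precedents. The symmetric notation is that of
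\cite{Gu,Ro}. The telescoping sum in Lemma~\ref{key} is used in
\cite[Lemma 3.2]{IF} to obtain a recurrence in the argument of the
${}_1\psi_1$ series. Bordering a determinant of moments by a row of powers is
Heine's classical device for orthogonal polynomials. Shifting a parameter to
zero and fixing the constant at a truncating value is the method of Andrews
and Askey \cite{AA}; see \cite{As} for a difference equation proof of the
one-variable ${}_6\psi_6$ sum.

\section{The sum in symmetric form}\label{proof}

In this section $i$ and $j$ run from $1$ to $n$. Fix nonzero complex numbers
$x_i,u_i$ such that all $(q/u_ix_j)_\infty\ne0$, and let $v\in\mathbb C^n$
vary. Write $X=\prod_i x_i$, $U=\prod_i u_i$, $V=\prod_i v_i$ and
$\Delta(x)=\prod_{i<j}(x_j-x_i)$. Define
\begin{align*}
w_i(m)&=\prod_j(u_jx_i)_m\,(v_jx_iq^{m+1})_\infty\qquad(m\in\mathbb Z),\\
F(s;v)&=\sum_{\substack{k\in\mathbb Z^n\\k_1+\dots+k_n=0}}
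 \Delta(xq^k)\prod_i(1-sx_iq^{k_i})\,w_i(k_i),
 \qquad G(v)=F(0;v),
\end{align*}
where $xq^k=(x_1q^{k_1},\dots,x_nq^{k_n})$. Up to normalization, $F$ is
Schlosser's series and $G$ is Gustafson's. Call $v$ \emph{admissible} if
\[
\text{(A)}\quad |V|<|U|,\qquad\text{or}\qquad
\text{(B)}\quad v_ix_i\in\{1,q,q^2,\dots\}\ \text{ for every } i.
\]
Multiplying a coordinate of $v$ by $q$ preserves admissibility.

\subsection*{Convergence}
For admissible $v$ there is a $\rho\in(0,1)$ such that the series
\[
\mu_{il}(t)=\sum_{m\in\mathbb Z}t^m\,w_i(m)\,(x_iq^m)^l\qquad(0\le l\le n)
\]
converge absolutely on the circle $|t|=\rho$. Indeed, $|w_i(m)|$ is at most
\[
W_i(m)=\prod_j\Big(|(u_jx_i)_m|\prod_{h>m}\big(1+|v_jx_iq^h|\big)\Big),
\]
which is bounded for $m\ge0$ and satisfies $W_i(m-1)/W_i(m)\to|q^nV/U|$ as
$m\to-\infty$. So in case (A) any $\rho\in(|V/U|,1)$ will do. In case (B),
$w_i(m)=0$ for all sufficiently negative $m$, and any $\rho\in(0,1)$ will do.

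The polynomial $\Delta(y)\prod_i(1-sy_i)$ has degree at most $n$ in each
$y_i$. Therefore
\[
D(s,t)=\sum_{k\in\mathbb Z^n}
 \Delta(xq^k)\prod_i(1-sx_iq^{k_i})\,t^{k_i}w_i(k_i)
\]
converges absolutely on $|t|=\rho$. Hence $F(s;v)$ converges absolutely, and
it is the mean value of $D(s,t)$ over this circle. Moreover,
\begin{equation}\label{limit}
\lim_{N\to\infty}G(q^Nv)=G(0).
\end{equation}
In case (A) this follows by dominated convergence, since $W_i$ also bounds
the weights belonging to every $q^Nv$ with $N\ge0$. Case (B) follows because
$q^Nv$ satisfies (A) for large $N$.

\begin{lemma}\label{key}
For admissible $v$ and all $s\in\mathbb C$,
\begin{equation}\label{rel}
(U-V)\,F(s;v)
=\Big((1-VX)\prod_j(u_j-s)-(1-UX)\prod_j(v_j-s)\Big)\,G(v).
\end{equation}
\end{lemma}

\begin{proof}
Let $|t|=\rho$. By Vandermonde's formula, $\Delta(y)\prod_i(1-sy_i)$ is the
determinant with rows $(1,y_i,\dots,y_i^n)$, $1\le i\le n$, and last row
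$(s^n,\dots,s,1)$. Put $y_i=x_iq^{k_i}$, multiply row $i$ by
$t^{k_i}w_i(k_i)$, and sum over each $k_i$. This gives
\[
D(s,t)=\det\begin{pmatrix}
\mu_{10}&\mu_{11}&\cdots&\mu_{1n}\\
\vdots&\vdots&&\vdots\\
\mu_{n0}&\mu_{n1}&\cdots&\mu_{nn}\\
s^n&s^{n-1}&\cdots&1
\end{pmatrix}.
\]
Consider the polynomial
\[
p(y)=\prod_j(1-v_jy)-t\prod_j(1-u_jy)=\sum_{l=0}^np_l\,y^l .
\]
For fixed $i$, put $T_m=t^m\prod_j(u_jx_i)_m(v_jx_iq^m)_\infty$. Then
$t^mw_i(m)\,p(x_iq^m)=T_m-T_{m+1}$. The series $\sum_mT_m$ converges, being a
linear combination of the $\mu_{il}$. Summing over $m$ therefore gives
\[
\sum_{l=0}^np_l\,\mu_{il}=0 .
\]
Number the columns $0,\dots,n$, and replace column $0$ by
$\sum_lp_l\cdot(\text{column }l)$. This multiplies the determinant by
$p_0=1-t$. The new column vanishes except for its last entry,
$\prod_j(s-v_j)-t\prod_j(s-u_j)$. Hence
\[
D(s,t)=\frac{\det(\mu_{il}(t))_{1\le i,l\le n}}{1-t}
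 \Big(\prod_j(v_j-s)-t\prod_j(u_j-s)\Big).
\]
Taking the mean over $|t|=\rho$, we obtain
\[
F(s;v)=\alpha\prod_j(u_j-s)+\beta\prod_j(v_j-s)
\]
with $\alpha,\beta$ independent of $s$. By its definition, the polynomial
$F(s;v)$ has constant term $G(v)$. Its coefficient of $(-s)^n$ is $XG(v)$,
since $\prod_ix_iq^{k_i}=X$ in every term. Thus
\[
\alpha U+\beta V=G(v),\qquad \alpha+\beta=XG(v).
\]
So $(U-V)\alpha=(1-VX)G(v)$ and $(U-V)\beta=-(1-UX)G(v)$, which proves
\eqref{rel}.
\end{proof}

\begin{lemma}[Gustafson's sum]\label{eval}
If $|V|<|U|$, then
\begin{equation}\label{G}
G(v)=\Delta(x)\,\frac{(q/UX,\,qVX)_\infty}{(q,\,qV/U)_\infty}
 \prod_{i,j}\frac{(qx_i/x_j,\,qv_j/u_i)_\infty}{(q/u_ix_j)_\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be any admissible point, and let $v'$ be $v$ with $v_j$ replaced by
$qv_j$. The weight $w_i(m)$ for $v$ is $1-qv_jx_iq^m$ times that for $v'$, so
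$G(v)=F(qv_j;v')$. Apply \eqref{rel} to $v'$ with $s=qv_j$. The second
product vanishes, and division by $U$ gives
\[
(1-qV/U)\,G(v)=(1-qVX)\prod_i(1-qv_j/u_i)\cdot G(v').
\]
Use this $N$ times for each $j$. Every step multiplies $V$ by $q$, so
\[
(qV/U)_{nN}\,G(v)=(qVX)_{nN}\prod_{i,j}(qv_j/u_i)_N\cdot G(q^Nv).
\]
By \eqref{limit},
\begin{equation}\label{G0}
(qV/U)_\infty\,G(v)=(qVX)_\infty\prod_{i,j}(qv_j/u_i)_\infty\cdot G(0).
\end{equation}
To find $G(0)$, take $v_i=1/x_i$ for all $i$, which satisfies (B). Then
$w_i(m)$ contains the factor $(q^{m+1})_\infty$ and vanishes for $m<0$. Since
$k_1+\dots+k_n=0$, only the term $k=0$ of $G(v)$ survives, and \eqref{G0}
reads
\[
(q/UX)_\infty\,\Delta(x)\prod_{i,j}(qx_i/x_j)_\infty
=(q)_\infty\prod_{i,j}(q/u_ix_j)_\infty\cdot G(0).
\]
Substituting this value of $G(0)$ in \eqref{G0} gives \eqref{G}.
\end{proof}

Together, \eqref{rel} and \eqref{G} evaluate $F(s;v)$ whenever $|V|<|U|$.

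\section{Translation to Schlosser's notation}\label{dict}

First we normalize. Provided the denominators are nonzero, \eqref{rel} can be
written as
\[
\frac{F(s;v)}{\prod_j(1-sx_j)}=\frac{1-1/UX}{1-V/U}\,R\,G(v),
\qquad
R=\Bigg(1-\frac{1-VX}{1-UX}\prod_{j=1}^n\frac{1-u_j/s}{1-v_j/s}\Bigg)
 \prod_{j=1}^n\frac{1-v_j/s}{1-1/sx_j}.
\]
Insert \eqref{G} and divide by
$\Delta(x)\prod_iw_i(0)=\Delta(x)\prod_{i,j}(qv_jx_i)_\infty$. For $|V|<|U|$
we get
\begin{equation}\label{sym}
\sum_{k_1+\dots+k_n=0}\frac{\Delta(xq^k)}{\Delta(x)}
 \prod_{i=1}^n\frac{1-sx_iq^{k_i}}{1-sx_i}
 \prod_{i,j=1}^n\frac{(u_jx_i)_{k_i}}{(qv_jx_i)_{k_i}}
=R\,\frac{(1/UX,\,qVX)_\infty}{(q,\,V/U)_\infty}\prod_{i,j=1}^nP_{ij},
\end{equation}
where
\[
P_{ij}=\frac{(qx_i/x_j,\,qv_j/u_i)_\infty}{(qv_jx_i,\,q/u_ix_j)_\infty}.
\]

Now take $n=r+1$, so that $k_n=-K$, and set
\[
(x_i,u_i,v_i)=\Big(z_i,\frac{e_i}{z_i},\frac a{b_iz_i}\Big)\quad(i\le r),
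\qquad
(x_n,u_n,v_n)=\Big(\frac1a,\,f,\,\frac ag\Big),\qquad s=\frac{aq}c .
\]
Then
\begin{equation}\label{prods}
UX=Ef/a,\qquad VX=a^r/Bg,\qquad V/U=a^{r+1}/BEfg,
\end{equation}
so $|V|<|U|$ is exactly the convergence condition of the theorem. We check
that \eqref{sym} becomes \eqref{main}.

\subsection*{Left side}
The three factors of the summand are
\begin{align*}
\frac{\Delta(xq^k)}{\Delta(x)}
&=q^{-rK}\prod_{1\le i<j\le r}\frac{z_iq^{k_i}-z_jq^{k_j}}{z_i-z_j}
 \prod_{i=1}^r\frac{1-az_iq^{k_i+K}}{1-az_i},\\
\prod_{i=1}^n\frac{1-sx_iq^{k_i}}{1-sx_i}
&=q^{-K}\,\frac{1-cq^{K-1}}{1-c/q}
 \prod_{i=1}^r\frac{1-az_iq^{k_i+1}/c}{1-az_iq/c},\\
\prod_{i,j=1}^n\frac{(u_jx_i)_{k_i}}{(qv_jx_i)_{k_i}}
&=\prod_{i,j=1}^r\frac{(e_jz_i/z_j)_{k_i}}{(az_iq/b_jz_j)_{k_i}}
 \prod_{i=1}^r\frac{(fz_i)_{k_i}}{(az_iq/g)_{k_i}}\\
&\qquad\times\Big(\frac{q^{r+1}V}{U}\Big)^{K}\frac{(g)_K}{(aq/f)_K}
 \prod_{j=1}^r\frac{(b_jz_j)_K}{(az_jq/e_j)_K}.
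\end{align*}
The last line comes from the factors with $i=n$, by
$(\alpha)_{-K}/(\beta)_{-K}=(\beta/\alpha)^K(q/\beta)_K/(q/\alpha)_K$.
The powers $q^{-rK}$, $q^{-K}$ and $q^{(r+1)K}$ cancel, and what remains is
the summand of \eqref{main}.

\subsection*{Right side}
The triple $(u_j/s,\,v_j/s,\,1/sx_j)$ equals
$(ce_j/az_jq,\,c/b_jz_jq,\,c/az_jq)$ for $j\le r$, and
$(cf/aq,\,c/gq,\,c/q)$ for $j=n$. With \eqref{prods}, this shows that $R$ is
the first line of the right side of \eqref{main}. Next,
\[
\frac{(1/UX,\,qVX)_\infty}{(q,\,V/U)_\infty}
=\frac{(a/Ef,\,a^rq/Bg)_\infty}{(q,\,a^{r+1}/BEfg)_\infty},
\]
and for $i,j\le r$,
\begin{align*}
P_{ij}&=\frac{(qz_i/z_j,\,az_iq/b_je_iz_j)_\infty}
 {(az_iq/b_jz_j,\,z_iq/e_iz_j)_\infty},&
P_{in}&=\frac{(az_iq,\,az_iq/e_ig)_\infty}{(az_iq/g,\,az_iq/e_i)_\infty},\\
P_{ni}&=\frac{(q/az_i,\,aq/b_ifz_i)_\infty}{(q/b_iz_i,\,q/fz_i)_\infty},&
P_{nn}&=\frac{(q,\,aq/fg)_\infty}{(q/g,\,aq/f)_\infty}.
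\end{align*}
The product of all these factors is the last two lines of \eqref{main}.

Finally, these formulas show that the quantities we assumed nonzero, namely
$(q/u_ix_j)_\infty$, $(qv_jx_i)_\infty$, $\Delta(x)$, $1-sx_j$, $1-v_j/s$
and $1-UX$, are products of denominators of \eqref{main} and nonzero
monomials. So no hypothesis has been added, and the theorem is proved.\qed

\end{document}
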